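\documentclass{llncs}
\usepackage{amsmath}
\usepackage{amssymb}

\spnewtheorem*{maintheorem}{Theorem}{\bf}{\itshape}
\spnewtheorem*{maincorollary}{Corollary}{\bf}{\itshape}

\newcommand{\band}[2]{\genfrac{[}{]}{0pt}{1}{#1}{#2}}
\newcommand{\inv}[1]{\widetilde{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\lcs}{\mathsf{lcs}}

\begin{document}
\sloppy

\title{String Matching with Inversions Is\\ as Hard as Orthogonal Vectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The best known worst-case time for finding a pattern of length $m$ in a text of length $n$ up to non-overlapping inversions is $O(nm)$. We reduce it to $O(n+nm/\log n)$ for fixed alphabets and prove that time $O(nm^{1-\delta})$ is impossible, even for binary strings and for DNA, unless the Orthogonal Vectors hypothesis fails. Under this hypothesis, the complexity of the problem is thus settled up to subpolynomial factors. We also prove that the cubic bound for sequence alignment with non-overlapping inversions is essentially optimal for combinatorial algorithms, unless such algorithms can detect cliques polynomially faster than exhaustive search.

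\noindent\textbf{Keywords:} string matching, inversion, sequence alignment, palindrome, palstar, orthogonal vectors, conditional lower bounds
\end{abstract}

\section{Introduction}

Inversions are among the basic large-scale mutations of DNA, and algorithms that take them into account have been studied for more than thirty years. Let $\Sigma$ be an alphabet with an involution $c\mapsto\bar c$. The \emph{inversion} of a string $w=c_1\cdots c_n$ is $\inv{w}=\bar c_n\cdots\bar c_1$. The identity involution gives plain reversal, and the Watson--Crick involution gives reverse complement. Following Sch\"oniger and Waterman~\cite{SW}, one usually requires the inverted substrings to be disjoint.

We begin with the problems and the known bounds. A pattern $P$ of length $m$ \emph{occurs with inversions} in a text $T$ of length $n\ge m$ at shift $s$ if $P=P_1\cdots P_k$ and $T[s{+}1..s{+}m]=P'_1\cdots P'_k$, where $P'_i\in\{P_i,\inv{P_i}\}$ for all $i$. \emph{Matching with inversions} is the problem of listing all such shifts. If $\Sigma=\{c,\bar c\}$, then every shift is listed; all other alphabets are called \emph{nontrivial}. The \emph{Orthogonal Vectors problem} (OV) asks, for two lists of $N$ vectors in $\{0,1\}^d$, whether a vector of the first list is orthogonal to a vector of the second. The \emph{OV hypothesis} says that for each $\delta>0$ there is $c$ such that OV with $d=c\log N$ cannot be solved in $O(N^{2-\delta})$ time. Our model of computation is the word-RAM with words of logarithmic size.

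Matching with inversions was solved in $O(nm^2)$ time by Cantone, Faro, and Giaquinta~\cite{CFG} and then in $O(nm)$ time by Cantone, Cristofaro, and Faro~\cite{CCF}. The bound $O(nm)$ also holds with linear space and for arbitrary involutions~\cite{GMMN,KimHan}, and there are algorithms that are linear on average~\cite{CCF,GFG}. Manea devoted an open-problem talk to the subject in 2013~\cite{Manea}. To our knowledge, neither a better worst-case bound nor any evidence of hardness has been given.

There were reasons to expect a much faster algorithm. For a single shift the problem is essentially that of splitting a string into even palindromes, and it is solvable in linear time~\cite{AmirPorat,KMP}. For reversals of length two, one gets swap matching, where convolutions handle all shifts in $O(n\log m\log|\Sigma|)$ time~\cite{Overlap}. We show that longer inversions change the picture. Our main result is the following.

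\begin{maintheorem}
Fix a nontrivial alphabet with an involution.
\begin{enumerate}
\item Matching with inversions can be solved in $O(n+nm/\log n)$ time.
\item If it can be solved in $O(nm^{1-\delta})$ time, where $0<\delta<1$, then OV can be solved in $N^{2-\delta}2^{O(\sqrt d)}$ time.
\end{enumerate}
\end{maintheorem}

\begin{maincorollary}
Under the OV hypothesis, matching with inversions over a nontrivial alphabet has no $O(nm^{1-\delta})$-time algorithm for any $\delta>0$. This holds even for $m=\Theta(n^\theta)$, where $\theta\in(0,1]$ is any constant.
\end{maincorollary}

The reduction works for all $d=o(\log^2N)$, so a weaker assumption is enough. In particular, by the reduction of~\cite{Williams}, an $O(nm^{1-\delta})$-time algorithm would decide satisfiability of CNF formulas with $v$ variables and $o(v^2)$ clauses of arbitrary width in $2^{(1-\delta/2)v+o(v)}$ time.

The original problem of Sch\"oniger and Waterman also permits edits. An \emph{alignment with inversions} of strings $A$ and $B$ consists of factorizations $A=A_1\cdots A_k$, $B=B_1\cdots B_k$ and, for each $t$, an ordinary alignment of $A_t$ with either $B_t$ or $\inv{B_t}$. A match scores $s_=$, a mismatch $s_{\ne}$, and an unaligned letter $s_-$; each inversion costs $\gamma\ge0$. We assume $s_=>\max\{s_{\ne},2s_-\}$, which covers both edit distance and longest common subsequence. For strings of length $n$, the time needed to find the best score went from $O(n^6)$~\cite{SW} through $O(n^4)$~\cite{LMK} to $O(n^3)$ for fixed integer scores~\cite{VAL}. The last bound dates from 2006.

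\begin{maintheorem}[alignment]
There is a fixed alphabet with an involution such that, for all fixed scores as above, the following holds. If the best score of an alignment with inversions can be found in $O(n^c)$ time, $c\ge1$, then for every fixed $k$ a $3k$-clique in a graph with $d$ vertices can be detected in $O(d^{c(k+4)})$ time.
\end{maintheorem}

This reduction uses no algebraic tools. So a combinatorial algorithm with $c<3$ would refute the \emph{combinatorial clique hypothesis}~\cite{ABVclique}, which says that no combinatorial algorithm detects $k$-cliques in $O(d^{(1-\delta)k})$ time for fixed $k\ge3$ and $\delta>0$. As usual, ``combinatorial'' is an informal term that excludes fast matrix multiplication and similar methods. We do not rule out a subcubic algebraic algorithm for alignment.

Several hypotheses of fine-grained complexity were refuted in 2026, including the Strong Exponential Time Hypothesis for bounded-width formulas and the clique hypothesis for unrestricted algorithms; see~\cite{AfterETH} and \cite[Sect.~1.3]{Refutations}. We rely on none of them, and we know of no refutation of the two hypotheses used above. Both theorems, as stated, are unconditional.

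In Sect.~\ref{sec:bands} we restate matching in terms of two-row strings and prove part~1 of the main theorem. Section~\ref{sec:switch} builds a gadget that reacts to a common one in two bit vectors. In Sect.~\ref{sec:gadget} these gadgets are nested to test orthogonality, and Sect.~\ref{sec:lower} derives part~2. Alignment is treated in Sect.~\ref{sec:align}.

\section{Basic Properties of Bands}\label{sec:bands}

We write $|w|$ for the length of a string $w$, $w[i..j]$ for its substring from the $i$th to the $j$th letter, and $\varepsilon$ for the empty string. The inner product $\ip uv$ of bit vectors is taken over the integers.

A \emph{band} $\band xy$ is a pair of strings of equal length, called its \emph{top} and \emph{bottom rows}. We view it as a string of \emph{columns}, so bands can be concatenated and have prefixes and suffixes. The \emph{mirror} of $W=\band xy$ is $W^*=\band{\inv y}{\inv x}$. Clearly, $(UV)^*=V^*U^*$ and $W^{**}=W$. A band $W$ is a \emph{block} if $W=W^*\ne\varepsilon$ or $W$ is a single column with two equal letters. A band is \emph{good} if it is a concatenation of zero or more blocks. The mirror of a block is a block, so the mirror of a good band is good. By definition, $P$ occurs with inversions at shift $s$ iff $\band{P}{T[s+1..s+m]}$ is good.

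\begin{example}\label{ex:three}
Take the identity involution. The bands $\band{bac}{abc}=\band{ba}{ab}\band cc$ and $\band{abc}{acb}=\band aa\band{bc}{cb}$ are good, but $\band{bac}{acb}$ is not.
\end{example}

The next two lemmas adapt a known property of concatenations of even palindromes (cf.~\cite[Sect.~6]{KMP}).

\begin{lemma}\label{lem:block}
If $B$ and $BV$ are blocks, then $V$ is good.
\end{lemma}

\begin{proof}
We use induction on $|BV|$. Let $V\ne\varepsilon$. Then $|BV|\ge2$, so $BV=(BV)^*=V^*B^*$. If $|B|\le|V|$, then $V=EB^*$ for some $E$. The equality $BEB^*=(BEB^*)^*$ gives $E=E^*$, so $V$ is good.

If $|B|>|V|$, then $|B|\ge2$ and $B=B^*$. From $BV=V^*B$ we get $B=V^*E=EV$ for some $E\ne\varepsilon$. Also $B=(EV)^*=V^*E^*$, whence $E=E^*$. Thus $E$ and $EV$ are blocks, and the induction hypothesis applies.
\qed\end{proof}

\begin{lemma}\label{lem:cancel}
If $U$ and $UV$ are good, then $V$ is good.
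\end{lemma}

\begin{proof}
We use induction on $|UV|$. Let $U\ne\varepsilon$. Write $U=BU'$ and $UV=CR$, where $B,C$ are blocks and $U',R$ are good. By Lemma~\ref{lem:block}, $C=BE$ or $B=CE$ for a good $E$. In the first case $U'$ and $U'V=ER$ are good. In the second case $EU'$ and $EU'V=R$ are good. In both cases the induction hypothesis applies.
\qed\end{proof}

Hence a band can be tested by removing good prefixes in any way we like. We find short prefixes by table look-up. This is the four Russians' technique~\cite{FourRussians}; a word-level speedup for factorization into palindromes appears in~\cite{KRS}. For long prefixes we use the following data structure.

\begin{lemma}[Prefix-Suffix queries~\cite{IPM}]\label{lem:ipm}
A string over a fixed alphabet can be preprocessed in linear time so that the following query takes $O(1)$ time. Given its substrings $x,y$ and an integer $e\ge1$, return, as an arithmetic progression, all lengths $\ell\in[e,2e)$ for which the prefix of $x$ of length $\ell$ is a suffix of $y$.
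\end{lemma}

\begin{proposition}\label{prop:algorithm}
Over a fixed alphabet, matching with inversions can be solved in $O(n+nm/\log n)$ time.
\end{proposition}

\begin{proof}
We may assume $|\Sigma|\ge2$ and $b=\lfloor\frac14\log_{|\Sigma|}n\rfloor\ge1$. There are $O(\sqrt n)$ bands of length at most $b$. In $o(n)$ time we tabulate the length of the longest good prefix of each of them. We pack $P$ and $T$ into machine words, so that a look-up takes $O(1)$ time, and apply Lemma~\ref{lem:ipm} to $P\inv T$.

Fix a shift $s$. We keep the length $p$ of a good prefix of $\band{P}{T[s+1..s+m]}$, starting with $p=0$, and accept when $p=m$. While $p<m$, look up the next $\min\{b,m-p\}$ columns. If they have a nonempty good prefix, add the length of the longest one to $p$; this is a \emph{short step}. Otherwise any block starting here is longer than $b$. A block of length $\ell\ge2$ starts here iff the prefix of $P[p{+}1..m]$ of length $\ell$ is a suffix of the inversion of $T[s{+}p{+}1..s{+}m]$. We ask the corresponding queries for $e=b,2b,4b,\ldots$ while $e\le m-p$. As soon as a length is found, we add it to $p$; this is a \emph{long step}. If none is found, we reject, which is correct by Lemma~\ref{lem:cancel}.

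Two consecutive short steps increase $p$ by more than $b$, since otherwise the first prefix was not the longest. A long step with $i$ queries increases $p$ by at least $2^{i-1}b\ge ib$. A rejection takes $O(1+m/b)$ queries. So each shift takes $O(1+m/b)$ time.
\qed\end{proof}

Lemma~\ref{lem:cancel} is also the main obstacle to a lower bound. Reductions from OV usually let a solution choose one of many alternatives. Here no choice matters, because all good prefixes lead to the same verdict. We therefore store information in the \emph{place} where a good prefix ends.

\section{Switch}\label{sec:switch}

In this section and the next one, the involution is the identity and the alphabet may be large. Blocks are then exactly the nonempty bands equal to their mirrors.

Extend the three strings of Example~\ref{ex:three} to palindromes
$$
x=\mathtt{baccab},\qquad y=\mathtt{acbbca},\qquad z=\mathtt{abccba},
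$$
and put $K=\band xy$ and $S=KK^*$. Note that $K^*=\band yx$, that $S$ and $K^*K$ are blocks, and that
$$
\band xz=\band{\mathtt{ba}}{\mathtt{ab}}\band{\mathtt{cc}}{\mathtt{cc}}\band{\mathtt{ab}}{\mathtt{ba}}
\quad\text{and}\quad
\band zy=\band{\mathtt a}{\mathtt a}\band{\mathtt{bc}}{\mathtt{cb}}\band{\mathtt{cb}}{\mathtt{bc}}\band{\mathtt a}{\mathtt a}
$$
are good.

\begin{lemma}\label{lem:K}
No prefix of $K$ is a block.
\end{lemma}

\begin{proof}
The first column of $K$ is $\band{\mathtt b}{\mathtt a}$. A block starting with it must end with $\band{\mathtt a}{\mathtt b}$, and $K$ has no such column.
\qed\end{proof}

For bits $u$ and $v$, the \emph{switch} $H(u,v)$ is the band $SC_1SC_2SC_3$ of length $54$, where the $C_i$ are given by the table
$$
\renewcommand{\arraystretch}{1.4}
\arraycolsep=7pt
\begin{array}{c||c|c|c|c}
(u,v)&(0,0)&(1,0)&(0,1)&(1,1)\\ \hline
C_1,C_2,C_3&\band zz,\band xx,\band yy&\band xz,\band zx,\band yy&\band zz,\band xy,\band yx&\band xz,\band zy,\band yx
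\end{array}
$$
Its top row depends only on $u$ and its bottom row only on $v$. For $u,v\in\{0,1\}^D$, put $H(u,v)=H(u_1,v_1)\cdots H(u_D,v_D)$.

Every switch begins with $K$, and a good prefix may end just before or just after this copy of $K$. A switch with $uv=0$ passes either state on to the next switch. The switch $H(1,1)$ turns the first state into the second.

\begin{lemma}\label{lem:switch}
Let $u,v\in\{0,1\}^D$. If $\ip uv=0$, then $H(u,v)$ is good. If $\ip uv=1$, then $H(u,v)K$ is good.
\end{lemma}

\begin{proof}
For a single switch $H$ we have $HK=KH'$, where $H'=K^*C_1SC_2SC_3K$. Unless both bits are ones, $H$ and $H'$ split into blocks as follows:
$$
\arraycolsep=7pt
\begin{array}{c|l|l}
&\multicolumn{1}{c|}{H}&\multicolumn{1}{c}{H'}\\ \hline
(0,0)&S\cdot C_1\cdot S\cdot C_2\cdot S\cdot C_3&K^*C_1K\cdot K^*C_2K\cdot K^*C_3K\\
(1,0)&S\cdot C_1SC_2\cdot S\cdot C_3&K^*C_1SC_2K\cdot K^*C_3K\\
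(0,1)&S\cdot C_1\cdot S\cdot C_2SC_3&K^*C_1K\cdot K^*C_2SC_3K
\end{array}
$$
Here we used $C_2=C_1^*$ in the second line and $C_3=C_2^*$ in the third. This proves the first claim. Next, the band
$$
H(1,1)K=S\cdot\band xz\cdot S\cdot\band zy\cdot S\cdot K^*K
$$
is good. Let $H_i=H(u_i,v_i)$, and let $j$ be the only index with $u_j=v_j=1$. Then
$$
H(u,v)K=H_1\cdots H_{j-1}\cdot H_jK\cdot H'_{j+1}\cdots H'_D
$$
is a concatenation of good bands.
\qed\end{proof}

\section{Vector Gadget}\label{sec:gadget}

A sequence of switches copes with only one common one. To go further, we let a new sequence carry the result of the previous ones. For a band $Q$, let $\varphi_Q$ be the morphism that replaces each column $e$ by $QeQ^*$. It satisfies $\varphi_Q(Z^*)=\varphi_Q(Z)^*$.

\begin{lemma}\label{lem:lift}
Let $L$ be a prefix of $Q$. If $GL$ and $Z$ are good, then $G\varphi_Q(Z)L$ is good.
\end{lemma}

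\begin{proof}
By induction on the number of blocks in $Z$, it suffices to treat one block. In this case $\varphi_Q(Z)=QYQ^*$ with $Y=Y^*$. Writing $Q=LV$, we get
$$
G\varphi_Q(Z)L=GL\cdot VYV^*\cdot L^*L .
$$
The last two factors are equal to their mirrors.
\qed\end{proof}

Fix $r,D\ge1$. For each \emph{stage} $t=1,\ldots,r$ take a new copy of the letters $\mathtt a,\mathtt b,\mathtt c$, and let $K_t$ and $H_t(\cdot,\cdot)$ be the copies of $K$ and $H(\cdot,\cdot)$ over these letters. Define
$$
Q_0=\varepsilon,\qquad \varphi_t=\varphi_{Q_{t-1}},\qquad Q_t=\varphi_t(K_t)\,Q_{t-1}.
$$
Since $\varphi_t(K_t)$ begins with $Q_{t-1}$, so does $Q_t$. From $|Q_t|=13|Q_{t-1}|+6$ we get $2|Q_t|+1=13^t$.

\begin{lemma}\label{lem:Q}
No prefix of $Q_t$ is a block.
\end{lemma}

\begin{proof}
This is clear for $t=0$. Let $t>0$ and let a block $B$ be a prefix of $Q_t$. By induction, $|B|>|Q_{t-1}|$, so $B$ contains a column of stage $t$. Delete from $B$ all columns of the other stages. Mirroring preserves the stage of a column, so the result is a block. It is also a prefix of $K_t$, contrary to Lemma~\ref{lem:K}.
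\qed\end{proof}

Let $u=(u^1,\ldots,u^r)$ and $v=(v^1,\ldots,v^r)$ be tuples of vectors from $\{0,1\}^D$. The pair $(u,v)$ is \emph{admissible} if $\ip{u^t}{v^t}\le1$ for all $t$. Stage $t$ \emph{fires} if $\ip{u^t}{v^t}=1$. Put
$$
G(u,v)=\varphi_1\bigl(H_1(u^1,v^1)\bigr)\cdots\varphi_r\bigl(H_r(u^r,v^r)\bigr).
$$

\begin{lemma}\label{lem:stages}
For an admissible pair $(u,v)$ there is a prefix $L$ of $Q_r$ such that $G(u,v)L$ and $G(v,u)L$ are good, and $L=\varepsilon$ iff no stage fires.
\end{lemma}

\begin{proof}
Put $L_0=\varepsilon$. Put $L_t=\varphi_t(K_t)L_{t-1}$ if stage $t$ fires, and $L_t=L_{t-1}$ otherwise. By induction, $L_t$ is a prefix of $Q_t$. The band $L=L_r$ is empty iff no stage fires.

Let $G_t$ be the product of the first $t$ factors of $G(u,v)$. The band $G_0L_0=\varepsilon$ is good. Suppose that $G_{t-1}L_{t-1}$ is good. Let $Z=H_t(u^t,v^t)K_t$ if stage $t$ fires, and $Z=H_t(u^t,v^t)$ otherwise. Then $Z$ is good by Lemma~\ref{lem:switch}, and $G_tL_t=G_{t-1}\varphi_t(Z)L_{t-1}$ is good by Lemma~\ref{lem:lift}. Hence $G(u,v)L$ is good. The same stages fire for $(v,u)$, so the same $L$ works for $G(v,u)$.
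\qed\end{proof}

It remains to stop the state $L=\varepsilon$ and bring all other states to a common endpoint. The latter is done by running the construction backwards. Write $Q=Q_r=eR$, where $e$ is one column. Take three new letters, and let $\lambda,\mu,\nu$ be the columns that have one of these letters in both rows. We call them \emph{markers}. The \emph{vector gadget} is
$$
\Gamma(u,v)=G(u,v)\;Q\,\lambda\,R^*\,\mu\,R\,\nu\,Q^*\;G(v,u)^*.
$$
The top row of $G(v,u)^*$ is the reversed bottom row of $G(v,u)$, which depends only on $u$. Thus the top row of $\Gamma(u,v)$ depends only on $u$, and likewise the bottom row depends only on $v$. The gadget uses $3r+3$ letters. Since $|G(u,v)|=54D\sum_{t=1}^r13^{t-1}$, its length is $O(13^rD)$ and does not depend on $u$ and $v$.

\begin{proposition}\label{prop:gadget}
A concatenation of vector gadgets of admissible pairs is good iff some stage fires in each of the gadgets.
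\end{proposition}

\begin{proof}
Consider a gadget in which some stage fires, and take $L\ne\varepsilon$ from Lemma~\ref{lem:stages}. Write $L=eU$ and $Q=LV$, so that $R=UV$. Then
$$
\Gamma(u,v)=G(u,v)L\cdot V\lambda V^*\cdot U^*\mu U\cdot V\nu V^*\cdot\bigl(G(v,u)L\bigr)^*
$$
is good. This proves the ``if'' part.

Now suppose that the concatenation is good, but contains a gadget in which no stage fires. Let $\Gamma(u,v)$ be the first such gadget. The preceding gadgets are good, and $G(u,v)$ is good by Lemma~\ref{lem:stages}. By Lemma~\ref{lem:cancel}, the remaining band $Q\lambda R^*\mu\cdots$ is good, so it starts with a block $B$. By Lemma~\ref{lem:Q}, $B$ contains $\lambda$.

The markers of $B$ form a prefix of $\lambda\mu\nu\lambda\mu\nu\cdots$ that reads the same in both directions. As $\mu\lambda$ does not occur in this sequence, $B$ has exactly one marker. It must be the middle column of $B$, so $|B|=2|Q|+1$. But $|R|=|Q|-1$, and hence $B=Q\lambda R^*\mu$ has two markers, a contradiction.
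\qed\end{proof}

\section{Lower Bound for Matching}\label{sec:lower}

\subsubsection{5.1. Reducing the alphabet}

Let $\Sigma$ be a nontrivial alphabet with any involution, and choose $p,q\in\Sigma$ with $q\notin\{p,\bar p\}$. Consider bands over $\{1,\ldots,\sigma\}$ with the identity involution. We encode them by applying to both rows the morphism
$$
h(i)=p^{\,\sigma+1-i}\,q^{\,i}\,\bar q^{\,i}\,\bar p^{\,\sigma+1-i}.
$$
The image of a column is called a \emph{cell}. Every cell has length $2\sigma+2$.

\begin{lemma}\label{lem:alphabet}
A band $W$ is good iff $h(W)$ is good.
\end{lemma}

\begin{proof}
Each $h(i)$ equals its inversion, so $h$ maps blocks to blocks. This gives the ``only if'' part.

For the converse, replace $p,\bar p$ by $0$ and $q,\bar q$ by $1$. This maps blocks to blocks over $\{0,1\}$ with the identity involution. So we may assume $h(i)=0^{\sigma+1-i}1^{2i}0^{\sigma+1-i}$. It suffices to prove that if $W\ne\varepsilon$ and $h(W)$ is good, then $W$ starts with a block: we can then remove this block, apply Lemma~\ref{lem:cancel}, and use induction.

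Let $\band ij$ be the first column of $W$. If $i=j$, it is a block. Otherwise we may assume $i>j$, exchanging the rows if necessary. The first $\sigma+1-i$ columns of $h(W)$ equal $\band00$. By Lemma~\ref{lem:cancel}, a block $B$ starts right after them. Its first column is $\band10$, and the first cell has no column $\band01$. Therefore $B$ extends beyond the first cell.

The bottom row of $B$ thus contains the substring $01^{2j}0$ of the first cell. Reflect it about the center of $B$. We get a substring $01^{2j}0$ of the top row, which must lie at the center of some cell, say the $k$th. Since $j\ne i$, we have $k>1$. The reflection exchanges the centers of cells $1$ and $k$, so it exchanges cells $t$ and $k+1-t$ for $1\le t\le k$. The block $B$ contains the second half of cell $1$, the first half of cell $k$, and all cells between them. Either half of a cell determines the encoded column. Hence the first $k$ columns of $W$ form a block.
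\qed\end{proof}

\subsubsection{5.2. The reduction}

\begin{proposition}\label{prop:strings}
For every $d$ there are a length $\ell=2^{O(\sqrt d)}$ and maps $X,Y\colon\{0,1\}^d\to\Sigma^\ell$, computable in $2^{O(\sqrt d)}$ time, with the following property. For all $M$ and all vectors $\alpha_i,\beta_i$, the band
$$
\band{X(\alpha_1)\cdots X(\alpha_M)}{Y(\beta_1)\cdots Y(\beta_M)}
$$
is good iff $\ip{\alpha_i}{\beta_i}\ne0$ for every $i$.
\end{proposition}

\begin{proof}
Let $r=\lceil\sqrt d\,\rceil$ and $D=2^r$. Pad vectors with zeros to length $r^2$ and cut them into $r$ groups of $r$ bits: $\alpha=(\alpha^1,\ldots,\alpha^r)$, $\beta=(\beta^1,\ldots,\beta^r)$. Index the coordinates of $\{0,1\}^D$ by $w\in\{0,1\}^r$, and put
$$
u^t_w=1\iff w=\alpha^t,\qquad v^t_w=1\iff\ip w{\beta^t}\ne0 .
$$
The pair $(u,v)$ is admissible, and stage $t$ fires iff $\ip{\alpha^t}{\beta^t}\ne0$. So some stage fires iff $\ip\alpha\beta\ne0$. Let $X(\alpha)$ and $Y(\beta)$ be the rows of $h(\Gamma(u,v))$, where $\sigma=3r+3$. Their length is $O(r\cdot26^r)$. The claim follows from Proposition~\ref{prop:gadget} and Lemma~\ref{lem:alphabet}.
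\qed\end{proof}

\begin{proposition}\label{prop:reduction}
For $1\le M\le N$, an instance of OV reduces to $\lceil N/M\rceil$ instances of matching with inversions with $m=M\ell$ and $n=2N\ell$. The reduction takes $N2^{O(\sqrt d)}$ time per instance.
\end{proposition}

\begin{proof}
Let $\beta_1,\ldots,\beta_N$ be the second list, and put $T=(Y(\beta_1)\cdots Y(\beta_N))^2$. Cover the first list by $\lceil N/M\rceil$ groups of $M$ vectors. For a group $\alpha_1,\ldots,\alpha_M$, put $P=X(\alpha_1)\cdots X(\alpha_M)$. At shift $s\ell$, where $0\le s<N$, the string $X(\alpha_i)$ faces $Y(\beta_{i+s})$, the index being taken modulo $N$. Every pair $(\alpha_i,\beta_j)$ meets at one of these shifts. By Proposition~\ref{prop:strings}, there is an orthogonal pair with a vector from this group iff one of these $N$ shifts is not listed.
\qed\end{proof}

Proposition~\ref{prop:algorithm} is part~1 of the main theorem, and Proposition~\ref{prop:reduction} with $M=N$ gives part~2. For the corollary, let $d=o(\log^2N)$, so that $\ell=N^{o(1)}$, and take $M=\lceil(N\ell)^\theta/\ell\rceil$. Then $m=\Theta(n^\theta)$. An $O(nm^{1-\delta})$-time algorithm with $0<\delta<1$ solves all $O(n/m)$ instances in $O(n^2m^{-\delta})=N^{2-\theta\delta+o(1)}$ time, which contradicts the OV hypothesis.

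\begin{remark}
All blocks used in the ``if'' part of Proposition~\ref{prop:gadget} lie within one gadget. So the lower bound persists if the input restricts inversions to a given length $m^{o(1)}$; such length bounds are considered in~\cite{CFG,GFG}.
\end{remark}

\section{Lower Bound for Alignment}\label{sec:align}

As in~\cite{ABVclique}, we look for three $k$-cliques that together form a $3k$-clique. We force one long inversion. Its four endpoints, two in each string, select $k$-cliques, and the score tests four pairs of them. Below, $\lcs$ denotes the length of a longest common subsequence.

\subsubsection{6.1. Two lemmas on common subsequences}

The first lemma is a standard gadget (cf.~\cite{ABVlcs,BK}). Let $W=2d^2$ and $\rho=2d(d-1)+d$. For $u\in\{0,1\}^d$, obtain the string $a(u)$ by writing $01$ for each zero and $0$ for each one, with $\#^{2d}$ between consecutive coordinates. Obtain $b(v)$ in the same way, writing $10$ for a zero and $1$ for a one. Both strings have length at most $W$.

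\begin{lemma}\label{lem:vector}
$\lcs(a(u),b(v))=\rho-\ip uv$.
\end{lemma}

\begin{proof}
The codes of $u_i$ and $v_i$ have $\lcs$ equal to $1-u_iv_i$. So $\rho-\ip uv$ is the maximum over the common subsequences that never match letters of different coordinates. A common subsequence that does so has at most $2d(d-2)$ letters $\#$ and at most $2d$ other letters. Its length is at most $\rho-d$.
\qed\end{proof}

The second lemma gives a sequence of gadgets in which only the outermost ones matter. Let $E=\mathtt a^W\mathtt b^W\mathtt c^W$ and $F=\mathtt c^W\mathtt b^W\mathtt a^W$.

\begin{lemma}\label{lem:ladder}
Let $U=x_0Ex_1\cdots Ex_p$ and $V=y_0Fy_1\cdots Fy_q$, where $N\le p,q\le2N-1$ for some $N\ge1$, and all $x_s,y_t$ are possibly empty strings over $\{0,1,\#\}$ of length at most $W$. Then
$$
\lcs(U,V)=W(p+q-1)+\lcs(x_0,y_0)+\lcs(x_p,y_q),
$$
and some longest common subsequence uses a letter of every copy of $E$.
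\end{lemma}

\begin{proof}
Fix a common subsequence, viewed as a sequence of matches. A match of a letter $c$ in the $s$th copy of $E$ and the $t$th copy of $F$ has \emph{type} $(c,s,t)$ and \emph{level} $s+t$. A match between $x_s$ and $y_t$ has type $(s,t)$ and level $s+t+1$.

We claim that the level increases whenever the type changes. The indices $s$ and $t$ never decrease. Types $(c,s,t)$ and $(c',s,t)$ with $c\ne c'$ cannot both occur, because $E$ and $F$ order the letters oppositely. A change from $(s,t)$ to $(c,s',t')$ increases both indices. In the other cases the claim is immediate. Thus each of the levels $2,\ldots,p+q$ has at most one type, and hence at most $W$ matches. Levels $1$ and $p+q+1$ admit only the types $(0,0)$ and $(p,q)$. This proves the upper bound.

For the lower bound, order the letters by $\mathtt a<\mathtt b<\mathtt c$. A series of $W$ matches of type $(c,s,t)$ can be followed by $W$ matches of type $(c',s,t+1)$ if $c'>c$, or of type $(c',s+1,t)$ if $c'<c$. Each such step raises the level by one. Let $p\le q$. Start with $(\mathtt a,1,1)$ and make $p-1$ rounds, each of the form $\mathtt a\to\mathtt b\to\mathtt a$ or $\mathtt a\to\mathtt b\to\mathtt c\to\mathtt a$. A round increases $s$ by $1$, and $t$ by $1$ or $2$ respectively. Since $p-1\le q-1\le2(p-1)$, we can finish at $(\mathtt a,p,q)$. If $p>q$, start with $(\mathtt c,1,1)$ and make $q-1$ rounds of the form $\mathtt c\to\mathtt b\to\mathtt c$ or $\mathtt c\to\mathtt b\to\mathtt a\to\mathtt c$. In both cases every value of $s$ is visited. Finally, add optimal matches of $x_0$ with $y_0$ and of $x_p$ with $y_q$.
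\qed\end{proof}

\subsubsection{6.2. The strings}

Take a graph with $d$ vertices and list its $k$-cliques $C_1,\ldots,C_N$. We may assume that the list is nonempty and, repeating entries, that $N$ exceeds any given constant; still $N=O(d^k)$. Let $u_i$ be the indicator vector of $C_i$. Let $v^1_j=v^2_j=v^3_j$ indicate the vertices that are not common neighbors of all vertices of $C_j$, and let $v^4_j$ indicate the vertices outside $C_j$. Put
$$
\Delta(i,i',j,j')=\ip{u_i}{v^1_j}+\ip{u_i}{v^2_{j'}}+\ip{u_{i'}}{v^3_j}+\ip{u_{i'}}{v^4_{j'}}.
$$
This number is zero iff $C_{i'}=C_{j'}$ and $C_i\cup C_j\cup C_{i'}$ is a $3k$-clique.

Take four copies of the letters $0,1,\#,\mathtt a,\mathtt b,\mathtt c$, called \emph{channels}, and two more letters $\mathtt X,\mathtt Y$. The involution pairs each of these letters with a new barred letter. Let $E_c$, $F_c$, $a^c_i$, $b^c_j$ be the strings $E$, $F$, $a(u_i)$, $b(v^c_j)$ written in channel $c$. For strings $R,R'$ and sequences $x,x'$ of $N$ strings, define the \emph{zone}
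$$
Z(R,x;x',R')=R^{N-1}\,(Rx_1\,|\,x'_1R')\cdots(Rx_N\,|\,x'_NR')\,(R')^{N-1}.
$$
The bars $|$ are not letters; they mark the \emph{cuts} $1,\ldots,N$. Cut $i$ has $N-1+i$ copies of $R$ on its left and $2N-i$ copies of $R'$ on its right. Both numbers lie in $[N,2N-1]$, and their sum is $3N-1$. With $M=28WN$, put
\begin{align*}
A&=Z(E_1,a^1;a^2,E_2)\;\mathtt X^M\,\mathtt Y^M\;Z(E_3,a^3;a^4,E_4),\\
B&=Z(F_1,b^1;\inv{b^3},\inv{F_3})\;\bar{\mathtt Y}^M\,\bar{\mathtt X}^M\;Z(\inv{F_2},\inv{b^2};b^4,F_4),
\end{align*}
where $\inv{b^c}=(\inv{b^c_1},\ldots,\inv{b^c_N})$. Each zone has length at most $14WN=M/2$. Let
$$
\tau=W(12N-8)+4\rho+2M .
$$

\begin{lemma}\label{lem:matches}
The maximum number of matches in an alignment with inversions of $A$ and $B$ is $\tau-\min\Delta$. It is attained by an alignment with one inversion in which any $16W$ consecutive letters of $A$ include a matched one. An alignment without inversions has at most $\tau-N$ matches.
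\end{lemma}

\begin{proof}
Choose cuts $i,i'$ in the left and right zones of $A$, and cuts $j,j'$ in the left and right zones of $B$. They split each string into three parts. Invert the middle part of $B$. Now project the left parts to channel~1, the middle parts to channel~2 and separately to channel~3, and the right parts to channel~4. Each of the four pairs of projections has the form required by Lemma~\ref{lem:ladder}. At one end the outermost strings are empty. At the other end they are, respectively,
$$
(a^1_i,b^1_j),\qquad(a^2_i,b^2_{j'}),\qquad(a^3_{i'},b^3_j),\qquad(a^4_{i'},b^4_{j'}).
$$
The eight projections contain $4(3N-1)$ copies of $E_c$ and $F_c$ in total. By Lemmas~\ref{lem:vector} and~\ref{lem:ladder}, the four values of $\lcs$ sum to
\begin{equation}\label{eq:sum}
W(12N-8)+4\rho-\Delta(i,i',j,j').
\end{equation}
In both middle parts, channel~2 is followed by $\mathtt X^M\mathtt Y^M$ and then by channel~3. So the four common subsequences and $\mathtt X^M\mathtt Y^M$ combine into an alignment with $\tau-\Delta(i,i',j,j')$ matches. By the last claim of Lemma~\ref{lem:ladder}, we may assume that it matches a letter in each parenthesized factor of a zone of $A$ and in each copy of $E_c$ outside these factors. It also matches every $\mathtt X$ and $\mathtt Y$. All these pieces have length at most $8W$, so any $16W$ consecutive letters of $A$ contain a whole piece.

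Now take any alignment with inversions. If it matches no $\mathtt X$ or no $\mathtt Y$, it has at most $|A|-M\le2M$ matches. This is at most $\tau-N$, and also at most $\tau-\min\Delta$ because $\Delta\le4\rho$. Alignments without inversions fall into this case.

Suppose that both $\mathtt X$ and $\mathtt Y$ are matched. Their partners $\bar{\mathtt X}$ and $\bar{\mathtt Y}$ come in the opposite order in $B$, so both matches belong to the same inverted pair $(A_t,B_t)$. Before $A_t$, the string $A$ has only letters of channels~1 and~2 and the letter $\mathtt X$. Before $B_t$, the string $B$ has only letters of channel~1, barred letters of channel~3, and $\bar{\mathtt Y}$. Hence all matches in earlier pairs are non-inverted matches in channel~1, and together they form a common subsequence. In the same way, the matches in later pairs form a common subsequence in channel~4. The pair $(A_t,B_t)$ itself has matches only in channels~2 and~3, plus at most $2M$ matches of $\mathtt X$ and $\mathtt Y$.

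We can move the left endpoint of $A_t$ to a cut without losing letters of channel~1 on its left or letters of channel~2 on its right. Indeed, between two consecutive cuts all letters of channel~2 precede all letters of channel~1, so one of these two cuts is suitable. Before the first cut there are no letters of channel~2, and after the last cut there are none of channel~1. The other three endpoints of $A_t$ and $B_t$ can be moved in the same way. These moves decrease none of the four values of $\lcs$. By~\eqref{eq:sum}, the alignment has at most $\tau-\min\Delta$ matches.
\qed\end{proof}

\subsubsection{6.3. From matches to scores}

Replace each letter $c$ of $B$ by $\square^{16W}c\,\square^{16W}$, where $\square=\bar\square$ is a new letter, and call the result $B'$. Put
$$
\eta=\max\{0,s_{\ne}-2s_-\},\qquad\kappa=s_=-2s_--\eta>0,\qquad s_0=s_-(|A|+|B'|)+\eta|A|,
$$
and assume $\kappa N>\gamma$.

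\begin{proposition}\label{prop:score}
The graph has a $3k$-clique iff $A$ and $B'$ have an alignment with inversions of score at least $s_0+\kappa\tau-\gamma$.
\end{proposition}

\begin{proof}
An alignment with $x$ matches, $y\le|A|-x$ mismatches, and $z$ inversions has score
\begin{equation}\label{eq:score}
s_-(|A|+|B'|)+(s_=-2s_-)x+(s_{\ne}-2s_-)y-\gamma z\;\le\;s_0+\kappa x-\gamma z .
\end{equation}
The letter $\square$ is never matched, so the upper bounds of Lemma~\ref{lem:matches} hold for $B'$. If there is no $3k$-clique, then either $z\ge1$ and $x<\tau$, or $z=0$ and $x\le\tau-N$. In both cases the score is below the threshold.

If there is a $3k$-clique, take the alignment of Lemma~\ref{lem:matches}, with $x=\tau$ and $z=1$. If $\eta=0$, use no mismatches. If $\eta>0$, align every unmatched letter of $A$ with a letter $\square$. This is possible because each stretch of unmatched letters of $A$ is shorter than $16W$, while each matched letter of $B'$ has $16W$ letters $\square$ on both sides within its part. In both cases \eqref{eq:score} is an equality.
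\qed\end{proof}

The strings $A$ and $B'$ are over a fixed alphabet, have length $O(NW^2)=O(d^{k+4})$, and can be written down in this time. Thus Proposition~\ref{prop:score} proves the theorem on alignment.

\section{Conclusion}

Under the OV hypothesis, testing the shifts one by one is optimal for matching with inversions, up to subpolynomial factors. Our reduction detects an orthogonal pair by a missing occurrence, so it applies to the problem in its usual form, where all occurrences are listed. We do not know whether the existence of one occurrence can be decided polynomially faster.

For alignment two questions remain. Our alphabet is fixed but larger than that of DNA, and it would be good to have the same bound for four letters. It is also open whether algebraic methods give a truly subcubic algorithm.

\end{document}
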